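\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\m}{m}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kbar}{\overline{\mathbb{K}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
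\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sv}{\mathbb{S}_v}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\oD}{\overline{D}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Ron}{\mathrm{Ron}}
\newcommand{\chern}{\mathrm{c}_1}

\begin{document}

\title[Limit heights via Mahler measures]{Limit heights of toric
  complete intersections\\ via Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Gualdi and Sombra proposed a formula, in terms of mixed integrals,
  for the limit height of the intersection of $k$ hypersurfaces of a
  toric variety moved by torsion points. The existing approaches use
  either logarithmic equidistribution, for $k=2$, or Yuan's theorem
  and globally valued fields.

  We give a short argument for every $k$. The heights involved are
  Mahler measures of one resultant and of its specializations, and the
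  limit follows from the pigeonhole principle and the product formula.

  As originally stated, the formula fails in a degenerate situation,
  for instance for the pair $x_1-1$, $x_1-2$. We prove it with the
  necessary correction term. For $k=2$ we compute this term, and so
  obtain the original statement in all the cases where it is true.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Burgos Gil, Philippon and Sombra showed that the height of a toric
variety is a sum of mixed integrals of concave functions, one for each
place of the base field~\cite{BPS}. Gualdi found a formula of the same
shape for a hypersurface, in which the defining equation enters through
its Ronkin functions~\cite{Gualdi}. In higher codimension these
functions no longer determine the height. Gualdi and Sombra conjectured
that they do determine its limit when the equations are twisted by
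torsion points in increasingly general position~\cite{GSzeta,GS}.

The setting is the following. Let $\KK$ be a number field with set of
places $\MM$, and $X$ a complete toric variety over $\KK$ whose torus
$\TT\simeq\Gm^n$ has character lattice $M$. Fix $1\le k\le n$ and
semipositive toric metrized divisors $\oD_0,\dots,\oD_{n-k}$ on $X$,
with roof functions $\vartheta_{\oD_i,v}$. Given a family
$\bm f=(f_1,\dots,f_k)$ of nonzero elements of $\KK[M]$, put
\[
  \Lambda(\bm f)=\sum_{v\in\MM}n_v
  \MI_M(\vartheta_{\oD_0,v},\dots,\vartheta_{\oD_{n-k},v},
  \rho_{f_1,v}^\vee,\dots,\rho_{f_k,v}^\vee).
\]
Here $n_v$ is the weight of $v$, the operator $\MI_M$ is the mixed
integral \cite[Definition~2.7.16]{BPS}, and $\rho_{f_i,v}^\vee$ is the
Legendre--Fenchel dual of the $v$-adic Ronkin function of $f_i$. This
number does not change when $\KK$ is enlarged, so it is also defined
for families in $\Kbar[M]$.

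For $\bm t\in\TT(\Kbar)^k$ let $\bm t^*\bm f$ be the family of the
twists $t_i^*f_i\colon x\mapsto f_i(t_ix)$. If they meet properly, they
define an intersection cycle $Z_\TT(\bm t^*\bm f)$, whose height is by
definition that of its closure in $X$. A sequence in a torus is
\emph{strict} if each proper algebraic subgroup contains only finitely
many of its terms. A sequence in $\TT(\Kbar)^k$ is \emph{quasi-strict}
if it is strict modulo the diagonal copy of $\TT$. The conjecture
asserts that
\begin{equation}\label{eq:conj}
  \lim_{\ell\to\infty}\h_{\oD_0,\dots,\oD_{n-k}}
  (Z_\TT(\bm\omega_\ell^*\bm f))=\Lambda(\bm f)
\end{equation}
for every quasi-strict sequence $(\bm\omega_\ell)_\ell$ of torsion
points.

The case $k=2$ is the main theorem of \cite{GS}. The argument there
studies the singularities of certain fiber integrals through complex
and formal analytic geometry, applies the Diophantine theorems of
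Dimitrov--Habegger \cite{DH} and Tate--Voloch \cite{TV} at finitely
many places, and treats the other places by explicit computation.
Destic, Hultberg and Szachniewicz deal with arbitrary $k$, and with
generic sequences of small points~\cite{DHS}. They establish the
continuity of heights in families over globally valued fields, and
combine it with intersection theory over adelic curves and with Yuan's
equidistribution theorem~\cite{Yuan}.

\medskip

The equality \eqref{eq:conj} cannot be proved exactly as stated,
because it has exceptions. For $f_1=x_1-1$ and $f_2=x_1-2$ on
$\mathbb{P}^1\times\mathbb{P}^1$, all the twisted intersections are
empty, whereas $\Lambda(\bm f)=\log 2$ for a suitable canonically
metrized divisor (Example~\ref{ex:counter}). In \cite{GS} such pairs of
binomials are set apart from the main argument in Lemma~6.1, whose
claim that $\Lambda(\bm f)$ vanishes for them is incorrect. The
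statement of \cite[Theorem~1.1]{DHS} does not exclude this example
either.

To describe the correction, write each $f_i$ as a monomial times a
product $\prod_jf_{i,j}$ of irreducible elements of $\Kbar[M]$, with
repetitions allowed. The families $(f_{1,j_1},\dots,f_{k,j_k})$, one
for each choice of indices, will be called the \emph{factors} of
$\bm f$. A family $\bm g=(g_1,\dots,g_k)$ is \emph{degenerate} if its
Newton polytopes satisfy
\[
  \dim\Big(\sum_{i\in I}\NP(g_i)\Big)<\#I
  \quad\text{for some } I\subset\{1,\dots,k\}.
\]

\begin{introtheorem}\label{thm:A}
  Let $\bm f$ be a family of $k$ nonzero Laurent polynomials in
  $\KK[M]$ and $(\bm\omega_\ell)_\ell$ a quasi-strict sequence of
  torsion points of $\TT(\Kbar)^k$. Then
  $Z_\TT(\bm\omega_\ell^*\bm f)$ is defined for all large $\ell$, and
  \[
    \lim_{\ell\to\infty}\h_{\oD_0,\dots,\oD_{n-k}}
    (Z_\TT(\bm\omega_\ell^*\bm f))
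    =\Lambda(\bm f)-\sum_{\bm g}\Lambda(\bm g),
  \]
  the sum being over the degenerate factors of $\bm f$.
\end{introtheorem}

In codimension $2$ the correction is expressed through the Weil height
$\h$ of algebraic numbers.

\begin{introtheorem}\label{thm:B}
  Let $k=2$. A factor $\bm g$ of $\bm f$ is degenerate if and only if,
  up to monomials, it equals $(\chi^m-\alpha,\chi^m-\beta)$ with
  $m\in M$ primitive and $\alpha,\beta\in\Kbar^\times$. In this case
  \[
    \Lambda(\bm g)=\h(\alpha/\beta)\,
    \deg_{D_0,\dots,D_{n-2}}(Z_\TT(\chi^m-\alpha))\ge0 .
  \]
  Hence \eqref{eq:conj} holds if and only if $\bm f$ has no such factor
  for which this degree is positive and $\alpha/\beta$ is not a root of
  unity.
\end{introtheorem}

This gives \cite[Theorem~6.2]{GS} whenever that statement is true, and
the actual value of the limit otherwise.

\medskip

The proof has two steps. A Ronkin metric is normalized so that the
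logarithm of the norm of a random twist has mean zero at every point.
Up to scaling, every semipositive toric metric is a uniform limit of
metrics defined in this way by a random section. For such metrics,
Fubini's theorem turns heights into adelic Mahler measures of
resultants (Section~\ref{sec:heights}). We obtain a single Laurent
polynomial $R(\bm t,u)$ with
\[
  \h_{\oD_0,\dots,\oD_{n-k}}(Z_\TT(\bm\omega_\ell^*\bm f))
  =\m(R(\bm\omega_\ell,\cdot))
  \quad\text{and}\quad \Lambda(\bm f)=\m(R).
\]
For a nondegenerate family of irreducible polynomials, the coefficients
of $R$ with respect to $u$ generate an ideal $\mathfrak a$ of
codimension at least $2$ (Section~\ref{sec:geom}).

The second step shows that this codimension forces
$\m(R(\bm\omega_\ell,\cdot))$ to tend to $\m(R)$
(Section~\ref{sec:mahler}). The difficulty is the lower bound, since
the coefficients of $R$ might be simultaneously small at
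$\bm\omega_\ell$, at places that vary with $\ell$. By the pigeonhole
principle, $\mathfrak a^e$ contains a nonzero polynomial $Q$ of degree
$O(e^2)$ with coefficients $0,\pm1$. Subtracting $\frac1e\log|Q|_v$
from each local term makes it bounded below, and nonnegative at almost
all places. By the product formula this does not alter the height, and
it costs only $O(\log(e)/e)$ in the limit.

Thus all places are handled at once. Besides textbook facts, we only
quote the formalism of heights and resultants, the toric dictionary and
height formula of \cite{BPS}, the first properties of Ronkin functions,
and the continuity of the Mahler measure. We use neither the theorems
of \cite{DH,TV,Yuan} nor the toric Manin--Mumford theorem, and the
little that we need on the distribution of torsion points is proved in
Lemma~\ref{lem:equi}.

\medskip

The ingredients have precedents. Measuring heights by resultants is
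classical \cite{Philippon,BGS}, and resultants together with
approximation of metrics are also at the basis of \cite{DHS}, which is
the closest earlier work. Our Theorem~\ref{thm:spec} is an elementary
substitute for the use of Yuan's theorem in that paper. The pigeonhole
construction of polynomials with coefficients $0,\pm1$ and high
vanishing goes back to Bloch and P\'olya \cite{BP}. Dimitrov evaluates
auxiliary polynomials of small height at torsion points in
\cite{Dimitrov}, and sections vanishing to high order in codimension
$2$ are a known tool for bounding greatest common divisors, see for
instance \cite{WY}. Bounding heights below by means of a small section
and the product formula is the principle behind \cite{Yuan,CLT}.
Finally, several of the routine reductions in Appendix~\ref{sec:app}
have counterparts in \cite[Appendix~A]{GS}.

\section*{Conventions and notations}

Each $v\in\MM$ is represented by the absolute value $|\cdot|_v$
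extending a standard one of $\QQ$, and has weight
$n_v=[\KK_v:\QQ_v]/[\KK:\QQ]$. The Archimedean weights add up to $1$.
We write $\CC_v$ for the completed algebraic closure of $\KK_v$, then
$X_v$ for the base change of $X$ to $\CC_v$, and $X_v^\an$ for its
analytification. The dual lattice of $M$ is $N$, and
$\val_v\colon\TT_v^\an\to N_\RR$ is given by
$\langle m,\val_v(x)\rangle=-\log|\chi^m(x)|_v$.

Global sections $s_i$ of line bundles \emph{meet a $d$-cycle $Z$
properly} if, for each set $I$ of indices, all components of the common
zero set of $(s_i)_{i\in I}$ on the support of $Z$ have dimension
$d-\#I$. When no cycle is mentioned, it is the ambient variety. The
empty set has infinite codimension.

A nef toric divisor $D$ on $X$ has a lattice polytope $\Delta_D$, a
support function $\Psi_D(y)=\min_{x\in\Delta_D}\langle x,y\rangle$ on
$N_\RR$, and a canonical rational section $s_D$. The sections
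$\chi^ms_D$ with $m\in\Delta_D\cap M$ form a basis of
$\Gamma(X,\mathcal O(D))$, and those corresponding to the vertices
generate $\mathcal O(D)$. The fan of $X$ is \emph{compatible} with a
nonzero Laurent polynomial $f$ if $\NP(f)$ is the polytope of a nef
toric divisor $D_f$. In that case we set $s_f=fs_{D_f}$.

\numberwithin{equation}{section}

\section{Geometric results}\label{sec:geom}

In this section we bound the set of twists for which the intersection
is not proper. We work over $\Kbar$ and suppose that $X$ is projective,
with fan compatible with $f_1,\dots,f_k$. When the sections
$s_{t_1^*f_1},\dots,s_{t_k^*f_k}$ meet properly, we denote their
intersection cycle by $Z_X(\bm t^*\bm f)$. The first assertion below
appears as \cite[Theorem~1.5]{GS}; it comes out of the dimension count
that we need for the second.

\begin{proposition}\label{prop:geom}
  The following holds.
  \begin{enumerate}[leftmargin=*]
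  \item\label{it:generic} For $\bm t$ in a dense open subset of
    $\TT^k$, the sections $s_{t_i^*f_i}$ meet properly and
    $Z_X(\bm t^*\bm f)$ is the closure of $Z_\TT(\bm t^*\bm f)$. This
    cycle is zero if and only if $\bm f$ is degenerate.
  \item\label{it:codim} If the $f_i$ are irreducible in $\Kbar[M]$ and
    $\bm f$ is not degenerate, then these sections meet properly for
    all $\bm t$ outside a closed subset of codimension at least $2$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For $I\subset\{1,\dots,k\}$ put $d_I=kn+n-\#I$ and
  \[
    \Omega_I=\{(\bm t,x)\in\TT^k\times X:
    s_{f_i}(t_ix)=0\text{ for all }i\in I\}.
  \]
  Its fiber over $\bm t$ is the common zero set of
  $(s_{t_i^*f_i})_{i\in I}$. Let $\Omega_I^\circ$ be the open subset
  where $x\in\TT$. The coefficients of $f_i$ at the vertices of
  $\NP(f_i)$ are nonzero, so $s_{f_i}$ vanishes at no fixed point of
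  $X$, and hence does not vanish identically on any orbit. The fibers
  of $\Omega_I\to X$ therefore have dimension at most $kn-\#I$, whence
  \begin{equation}\label{eq:dim}
    \dim(\Omega_I)\le d_I\quad\text{and}\quad
    \dim(\Omega_I\setminus\Omega_I^\circ)\le d_I-1 .
  \end{equation}
  So for generic $\bm t$ the fiber of $\Omega_I$ has dimension at most
  $n-\#I$, and its part outside $\TT$ has dimension at most $n-\#I-1$.
  Each component of the fiber has dimension at least $n-\#I$, and the
  first sentence of \eqref{it:generic} follows.

  The degree of the effective cycle $Z_X(\bm t^*\bm f)$ with respect to
  an ample toric divisor $A$ is the mixed volume of
  $\NP(f_1),\dots,\NP(f_k)$ and $n-k$ copies of the $n$-dimensional
  polytope $\Delta_A$. A mixed volume vanishes exactly when, for some
  $j$, there are $j$ of its arguments whose sum has dimension less than
  $j$ \cite[Theorem~5.1.8]{Schneider}. This completes
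  \eqref{it:generic}.

  For \eqref{it:codim}, let $B_I\subset\TT^k$ be the set over which the
  fiber of $\Omega_I$ has dimension greater than $n-\#I$. It is closed
  since $X$ is complete, and $B_I\ne\TT^k$ by \eqref{it:generic}.
  Suppose that it has codimension $1$. Then its preimage in $\Omega_I$
  is closed of dimension at least $d_I$. The map
  $(\bm t,x)\mapsto(t_1x,\dots,t_kx,x)$ identifies $\Omega_I^\circ$
  with the product of a torus and the hypersurfaces $\{f_i=0\}$,
  $i\in I$, so $\Omega_I^\circ$ is irreducible of dimension $d_I$. By
  \eqref{eq:dim}, the preimage of $B_I$ must contain $\Omega_I^\circ$.
  This is impossible, because $\Omega_I^\circ$ dominates $\TT^k$
  by~\eqref{it:generic}.
\end{proof}

\section{Heights as Mahler measures}\label{sec:heights}

After recalling the standard facts to be used, we introduce a class of
toric metrics for which the height of every effective cycle is a Mahler
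measure (Theorem~\ref{thm:height}). We keep assuming that $X$ is
projective.

\subsection{Heights and resultants}

Let $\oD_0,\dots,\oD_d$ be semipositive metrized divisors on $X$. An
effective $d$-cycle $Z$ of $X_v$ and global sections $s_i$ of
$\mathcal O(D_i)$ meeting it properly have a local height
$\h_v(Z;s_0,\dots,s_d)$, which is additive in $Z$. The following
properties can be found in \cite[Sections~1.4 and~1.5]{BPS}; see also
\cite{GH} for non-discrete valuations.

\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} We have
  \[
    \h_v(Z;s_0,\dots,s_d)=\h_v(Z\cdot\div(s_d);s_0,\dots,s_{d-1})
    -\int_{X_v^\an}\log\|s_d\|_v\,d\mu,
  \]
  where the first term on the right is absent if $d=0$, and
  $\mu=\chern(\oD_{0,v})\wedge\dots\wedge\chern(\oD_{d-1,v})
  \wedge\delta_Z$ is a positive measure of mass
  $\deg_{D_0,\dots,D_{d-1}}(Z)$. If $v$ is non-Archimedean and the
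  metrics are algebraic, then $\mu$ has finite support.
\item\label{H2} If $s_0,\dots,s_{d-1},s_d'$ also meet $Z$ properly and
  $W=Z\cdot\div(s_0)\cdots\div(s_{d-1})$, then
  \[
    \h_v(Z;s_0,\dots,s_d)-\h_v(Z;s_0,\dots,s_{d-1},s_d')
    =\log|(s_d'/s_d)(W)|_v,
  \]
  functions being evaluated multiplicatively on $0$-cycles.
\item\label{H3} If $Z$ and the $s_i$ are defined over $\KK$, then
  $\h_{\oD_0,\dots,\oD_d}(Z)=\sum_vn_v\h_v(Z;s_0,\dots,s_d)$. This
  height is symmetric and multilinear in the $\oD_i$, is invariant
  under finite extensions of $\KK$, and satisfies the projection
  formula. If the metrics of $\oD_0$ are replaced by semipositive ones
  whose logarithms differ from theirs by at most $\varepsilon_v$, it
  changes by at most $\deg_{D_1,\dots,D_d}(Z)\sum_vn_v\varepsilon_v$.
\end{enumerate}

A toric divisor $D$ carrying a semipositive metric is nef. The relation
$\log\|s_D\|_v=\psi_v\circ\val_v$ identifies the semipositive toric
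metrized divisors $\oD$ over $D$ with the families $(\psi_v)_v$ of
concave functions on $N_\RR$ such that $\psi_v-\Psi_D$ is bounded for
all $v$ and zero for almost all $v$
\cite[Theorem~4.8.1 and Section~4.9]{BPS}. The roof function
$\vartheta_{\oD,v}=\psi_v^\vee$ is continuous on $\Delta_D$, and
\begin{equation}\label{eq:dual}
  \psi_v(y)=\min_{x\in\Delta_D}
  \big(\langle x,y\rangle-\vartheta_{\oD,v}(x)\big).
\end{equation}
The Ronkin functions $\rho_{f,v}$ of a Laurent polynomial $f$ form such
a family for $D_f$ \cite[Proposition~2.10 and Lemma~5.11]{Gualdi}, and
so define a metrized divisor $\oD_f^{\Ron}$. The height of $X$ with
respect to $n+1$ semipositive toric metrized divisors is the weighted
sum over $\MM$ of the mixed integrals of their roof functions
\cite[Theorem~5.2.5]{BPS}. Hence, for a fan compatible with the $f_i$,
\begin{equation}\label{eq:Lambda}
  \Lambda(\bm f)=
  \h_{\oD_0,\dots,\oD_{n-k},\oD_{f_1}^{\Ron},\dots,\oD_{f_k}^{\Ron}}(X).
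\end{equation}

Now let $L_0,\dots,L_d$ be globally generated line bundles on $X$, and
$Z$ an effective $d$-cycle over an extension of $\KK$. A
\emph{resultant} $\Res_Z$ is a multihomogeneous equation for the direct
image, in the product of the linear systems $|L_i|$, of the incidence
cycle cut out on $Z$ by $s_0(x)=\dots=s_d(x)=0$. It is a nonzero
polynomial function on $\prod_i\Gamma(X,L_i)$, unique up to a scalar
and compatible with field extensions. It has the following properties.

\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} If $d\ge1$ and $s_i$ meets $Z$ properly, then setting
  the $i$-th argument of $\Res_Z$ equal to $s_i$ gives a resultant of
  $Z\cdot\div(s_i)$ for the remaining line bundles.
\item\label{R2} If $d=0$ and $Z=\sum_xk_xx$, then $\Res_Z(s)$ is a
  nonzero constant times $\prod_xs(x)^{k_x}$, for any trivializations
  of the fibers of $L_0$.
\end{enumerate}

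We refer to \cite{Remond}, \cite[Section~1]{DKS} and
\cite[Section~2.2]{DS}. These texts consider cycles in a product of
projective spaces, into which $X$ is embedded by the $L_i$ together
with a very ample line bundle.

\subsection{Averaged metrics}

We will use variables $u_j$, called \emph{parameters}, each of which
comes with \emph{radii} $r_v(u_j)\in|\CC_v^\times|_v$, $v\in\MM$, equal
to $1$ for almost all $v$. For any finite set $u$ of parameters we
denote by $\Sv$ the polycircle of the $\CC_v$-points with
$|u_j|_v=r_v(u_j)$ for all $j$.

For a nonzero Laurent polynomial $G$ in $u$, let $\|G\|_v$ be the
largest of the absolute values of its terms on $\Sv$. Its
\emph{$v$-adic Mahler measure} $\m_v(G)$ is the mean of $\log|G|_v$ for
the Haar probability measure of $\Sv$ if $v$ is Archimedean, and is
$\log\|G\|_v$ otherwise. If $G$ has coefficients in $\KK$ we set
\[
  \m(G)=\sum_{v\in\MM}n_v\m_v(G).
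\]
This extends to coefficients in $\Kbar$ by passing to a finite
extension of $\KK$, whose places inherit the radii of the places below
them. We need two facts.

\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} For Archimedean $v$, the function $\m_v$ is continuous
  on the nonzero Laurent polynomials supported in a given finite set
  \cite{Boyd}. By homogeneity and compactness,
  $\m_v-\log\|\cdot\|_v$ is bounded there.
\item\label{M2} For non-Archimedean $v$, the norm $\|\cdot\|_v$ is
  multiplicative and $|G|_v\le\|G\|_v$ on $\Sv$. Given finitely many
  $G$, with coefficients in valued extensions of $\CC_v$, equality
  holds for all of them at some point of $\Sv$. Indeed, after rescaling
  the variables it suffices to avoid finitely many hypersurfaces over
  the infinite residue field of $\CC_v$.
\end{enumerate}

\begin{definition}\label{def:param}
  A \emph{parametric polynomial} $F(u,x)$ for a nef toric divisor $D$
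  is one of the following:
  \begin{enumerate}[label=(\alph*),leftmargin=*]
  \item\label{it:twist} the twist $u^*f$ of some $f\in\KK[M]$ with
    $D_f=D$, the parameters being the coordinates of
    $u\in\TT\simeq\Gm^n$, with all radii equal to $1$;
  \item\label{it:general} the \emph{general polynomial}
    $\sum_{m\in\Delta_D\cap M}u_m\chi^m$, with any radii.
  \end{enumerate}
  We set $s_F(u)=F(u,\cdot)\,s_D$, and define
  $\psi_{F,v}\colon N_\RR\to\RR$ by
  \[
    \psi_{F,v}(\val_v(x))=-\m_v(F(\cdot,x))
    \quad\text{for }x\in\TT_v^\an .
  \]
\end{definition}

In case \ref{it:twist}, this is the definition of the Ronkin function
$\rho_{f,v}$. In case \ref{it:general}, it is the Ronkin function of
$\sum_mu_m$ composed with the affine map
$y\mapsto(\langle m,y\rangle-\log r_v(u_m))_m$. So in both cases
$\psi_{F,v}$ is concave, and $\psi_{F,v}-\Psi_D$ is bounded for all $v$
and zero for almost all $v$. We denote by $\oD_F$ the corresponding
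semipositive toric metrized divisor. Its non-Archimedean metrics are
algebraic: each is the pullback of the canonical metric of
$\mathcal O(1)$ by the map whose coordinates are the terms of
$F(u,\cdot)$, for any $u\in\Sv$.

These metrics are made so that, for every $x\in X_v^\an$, the function
$u\mapsto\log\|s_F(u)(x)\|_v$ on $\Sv$ satisfies
\begin{equation}\label{eq:mean}
  \begin{cases}
    \text{its mean is }0&\text{if $v$ is Archimedean},\\
    \text{its maximum is }0&\text{otherwise}.
  \end{cases}
\end{equation}
For $x\in\TT_v^\an$ this restates the definition. It extends to
$X_v^\an$ by continuity, using \ref{M1} and \ref{M2}, because the
coefficients of $s_F$ with respect to $u$ have no common zero.

\subsection{The height formula}

\begin{theorem}\label{thm:height}
  Let $F_0,\dots,F_d$ be parametric polynomials in disjoint sets of
  parameters, and $Z$ an effective $d$-cycle of $X_{\Kbar}$. Then the
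  Laurent polynomial $R=\Res_Z(s_{F_0},\dots,s_{F_d})$ is nonzero and
  \[
    \h_{\oD_{F_0},\dots,\oD_{F_d}}(Z)=\m(R).
  \]
\end{theorem}

\begin{proof}
  Fix $v$ and let $Z$ be, more generally, an effective $d$-cycle of
  $X_v$. We claim that $R\ne0$ and that, for all global sections
  $s_0,\dots,s_d$ meeting $Z$ properly,
  \begin{equation}\label{eq:local}
    \h_v(Z;s_0,\dots,s_d)+\log|\Res_Z(s_0,\dots,s_d)|_v=\m_v(R).
  \end{equation}
  The value of the resultant here is nonzero by \ref{R1} and \ref{R2}.
  The theorem follows from the claim and the product formula, after
  enlarging $\KK$ so that $Z$, its resultant and the sections are
  defined over it.

  We argue by induction on $d$. The claim does not depend on the
  scaling of $\Res_Z$. For $d=0$ it reduces by \ref{R2} to the case of
  a single point, which is \eqref{eq:mean}.

  Let $d\ge1$ and let $\mu$ be the measure in \ref{H1}. For a section
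  $s$ of the last line bundle meeting $Z$ properly, put
  \[
    \kappa(s)=\m_v\big(\Res_Z(s_{F_0},\dots,s_{F_{d-1}},s)\big)
    -\int_{X_v^\an}\log\|s\|_v\,d\mu .
  \]
  By \ref{R1} and the inductive hypothesis for $Z\cdot\div(s)$, the
  polynomial in this formula is nonzero, and by \ref{H1} the left-hand
  side of \eqref{eq:local} equals $\kappa(s_d)$.

  The function $\kappa$ is constant. Indeed, given $s$ and $s'$, choose
  $s_0,\dots,s_{d-1}$ meeting $Z$ properly together with either of
  them, which is possible by global generation. Let $W$ be as in
  \ref{H2}. When the last section changes from $s$ to $s'$, the first
  term of \eqref{eq:local} decreases by $\log|(s'/s)(W)|_v$. The second
  increases by the same amount, by \ref{R1} and \ref{R2}.

  It remains to evaluate this constant, which we do by taking
  $s=s_{F_d}(u)$ with $u\in\Sv$. Fix a point on each component of $Z$.
  If $s_{F_d}(u)$ vanishes at none of them, then it meets $Z$ properly,
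  $R(\cdot,u)\ne0$, and
  \begin{equation}\label{eq:kappa}
    \kappa=\m_v(R(\cdot,u))-\int_{X_v^\an}\log\|s_{F_d}(u)\|_v\,d\mu .
  \end{equation}
  If $v$ is Archimedean, this holds for almost all $u$. We average over
  $u$ and apply Fubini's theorem, the integrands being bounded above.
  The first term gives $\m_v(R)$, and the second gives $0$ by
  \eqref{eq:mean}. If $v$ is non-Archimedean, by \eqref{eq:mean} and
  \ref{M2} we can choose $u$ such that $\|R(\cdot,u)\|_v=\|R\|_v$ and
  such that $s_{F_d}(u)$ has norm $1$ at the chosen points and on the
  finite support of $\mu$. Then \eqref{eq:kappa} again reads
  $\kappa=\m_v(R)$.
\end{proof}

\section{Mahler measures at torsion points}\label{sec:mahler}

This section contains the arithmetic part of the argument. It involves
only polynomials and roots of unity.

\subsection{The goal of this section}

Let $z=(z_1,\dots,z_q)$ be parameters with all radii equal to $1$, and
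$u$ a further finite set of parameters with any radii. We fix a strict
sequence $(\omega_\ell)_\ell$ of torsion points of $\Gm^q(\Kbar)$.
Strictness means that, for each nonzero $a\in\ZZ^q$, we have
$\omega_\ell^a\ne1$ for all large $\ell$.

\begin{theorem}\label{thm:spec}
  Let $R=\sum_aP_a(z)u^a\in\KK[z^{\pm1},u^{\pm1}]$, and suppose that
  the common zero set of the $P_a$ has codimension at least $2$ in
  $\Gm^q$. Then $R(\omega_\ell,\cdot)\ne0$ for all large $\ell$, and
  \[
    \lim_{\ell\to\infty}\m(R(\omega_\ell,\cdot))=\m(R).
  \]
\end{theorem}

The hypothesis cannot be dropped: for $R=z_1-2$ the left-hand side is
$0$ and the right-hand side is $\log2$. This is the origin of the
correction in Theorem~\ref{thm:A}.

\subsection{An auxiliary polynomial}

\begin{lemma}\label{lem:aux}
  Let $\mathfrak a$ be either
  \begin{enumerate}[leftmargin=*]
  \item\label{it:hor} an ideal of $\KK[z^{\pm1}]$ whose zero set has
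    codimension at least $2$, or
  \item\label{it:ver} the ideal $(p,P)$ of $\ZZ[z]$, for a prime $p$
    and a polynomial $P$ with coprime coefficients.
  \end{enumerate}
  There is an integer $c\ge1$ such that, for every $e\ge1$, the ideal
  $\mathfrak a^e$ contains a nonzero polynomial $Q$ with coefficients
  in $\{0,\pm1\}$ and of degree less than $ce^2$ in each variable.
\end{lemma}

\begin{proof}
  Put $\delta=ce^2$, and consider the $2^{\delta^q}$ polynomials with
  coefficients in $\{0,1\}$ and degree less than $\delta$ in each
  variable. We will show that, for large $c$, they fall into at most
  \begin{equation}\label{eq:count}
    \exp(O(e^2\delta^{q-1}))=\exp(O(\delta^q/c))
  \end{equation}
  classes modulo $\mathfrak a^e$, where all implied constants depend
  only on $\mathfrak a$. If $c$ is large enough, two of them are then
  congruent, and we take $Q$ to be their difference.

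  In case \eqref{it:hor} we can suppose that $\mathfrak a\ne(1)$. Set
  $\mathfrak b=\mathfrak a\cap\QQ[z]$. The algebra $\QQ[z]/\mathfrak b$
  embeds in $\KK[z^{\pm1}]/\mathfrak a$, so it has dimension at most
  $q-2$. By Noether normalization \cite[Theorem~13.3]{Eisenbud},
  $\QQ[z]$ is a finite module over a polynomial subring
  $\QQ[y_1,\dots,y_q]$ with $y_1,y_2\in\mathfrak b$. Fix generators
  $g_1=1,g_2,\dots,g_r$ of this module, an integer $b\ge1$ and
  relations
  \[
    b\,z_ig_j=\sum_{l=1}^rA_{ijl}(y)\,g_l
    \quad\text{with }A_{ijl}\in\ZZ[y].
  \]
  Apply these relations at most $q\delta$ times to each monomial and
  add up. Every one of our polynomials $G$ is then written as
  \[
    b^{q\delta}G=\sum_{l=1}^rC_l(y)\,g_l,
  \]
  with $C_l\in\ZZ[y]$ of degree $O(\delta)$ and with coefficients
  bounded by $\exp(O(\delta))$. Since $y_1^e,y_2^e\in\mathfrak a^e$,
  the class of $G$ is determined by the coefficients in $C_1,\dots,C_r$
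  of the monomials of degree less than $e$ in both $y_1$ and $y_2$.
  There are $O(e^2\delta^{q-2})$ such coefficients, each taking at most
  $\exp(O(\delta))$ values. This gives \eqref{eq:count}.

  In case \eqref{it:ver}, let $V_\delta\simeq\ZZ^{\delta^q}$ be the
  group of integer polynomials of degree less than $\delta$ in each
  variable. Take $c>\deg(P)$ and put $\delta'=\delta-e\deg(P)$. By
  Gauss's lemma, $V_\delta/P^eV_{\delta'}$ has no torsion, so it is
  free of rank $\delta^q-(\delta')^q=O(e\delta^{q-1})$. Reducing it
  modulo $p^e$ gives \eqref{eq:count}.
\end{proof}

Such a polynomial has at most $(ce^2)^q$ terms. Therefore, on $\Sv$,
\begin{equation}\label{eq:sizeQ}
  \log|Q|_v\le
  \begin{cases}
    q\log(ce^2)&\text{if $v$ is Archimedean},\\
    0&\text{otherwise}.
  \end{cases}
\end{equation}

\subsection{The distribution of torsion points}

Let $O(\omega_\ell)_v\subset\Sv$ be the set of images of $\omega_\ell$
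under the $\KK$-embeddings of $\KK(\omega_\ell)$ into $\CC_v$, and
write $\langle\varphi\rangle_{\ell,v}$ for the mean of a function
$\varphi$ over this set. The proportion of these embeddings that induce
a given place $w\mid v$ is $n_w/n_v$. Hence weighted sums over the
places of $\KK(\omega_\ell)$ are weighted sums of such means over
$\MM$. In particular, for $Q\in\KK[z^{\pm1}]$ with
$Q(\omega_\ell)\ne0$, the product formula reads
\begin{equation}\label{eq:product}
  \sum_{v\in\MM}n_v\langle\log|Q|_v\rangle_{\ell,v}=0 .
\end{equation}

The next lemma is well known, and is contained in the equidistribution
theorems of Bilu and Chambert-Loir \cite{Bilu,CL}. A direct proof is
short at this point.

\begin{lemma}\label{lem:equi}
  Let $P\in\KK[z^{\pm1}]$ be nonzero.
  \begin{enumerate}[leftmargin=*]
  \item\label{it:arch} If $v$ is Archimedean, the uniform measures on
    $O(\omega_\ell)_v$ converge weakly to the Haar probability measure
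    of $\Sv$.
  \item\label{it:nonzero} We have $P(\omega_\ell)\ne0$ for all large
    $\ell$.
  \item\label{it:nonarch} If $v$ lies over a prime $p$ and
    $0<\varepsilon\le1$, the proportion $\theta_\ell$ of the points
    $\eta\in O(\omega_\ell)_v$ with
    $|P(\eta)|_v\le p^{-\varepsilon}\|P\|_v$ tends to $0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $a\in\ZZ^q$ be nonzero. By strictness, the order $d$ of
  $\omega_\ell^a$ tends to infinity. The number
  $\langle z^a\rangle_{\ell,v}$ is the mean of $\zeta^j$, for a
  primitive $d$-th root of unity $\zeta$, as $j$ runs over a subgroup
  of $(\ZZ/d\ZZ)^\times$ of index at most $[\KK:\QQ]$. Expand the
  indicator function of this subgroup in Dirichlet characters. As the
  Gauss sum of any character modulo $d$ has modulus at most $\sqrt d$,
  we get
  \[
    |\langle z^a\rangle_{\ell,v}|\le
    \frac{[\KK:\QQ]\sqrt d}{\#(\ZZ/d\ZZ)^\times}\longrightarrow0 .
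  \]
  So \eqref{it:arch} follows from Weyl's criterion. It implies that
  $\langle|P|_v\rangle_{\ell,v}$ has a positive limit for Archimedean
  $v$, which gives \eqref{it:nonzero}.

  For \eqref{it:nonarch}, by \ref{M2} the ratio $|P(\eta)|_v/\|P\|_v$
  does not increase when $P$ is replaced by a nonzero multiple. Taking
  the norm to $\QQ$, we can thus assume that $P$ lies in $\ZZ[z]$ and
  has coprime coefficients. Let $Q\in(p,P)^e$ be given by
  Lemma~\ref{lem:aux}. At the points counted by $\theta_\ell$ we have
  $|Q(\eta)|_v\le p^{-e\varepsilon}$. For large $\ell$ we have
  $Q(\omega_\ell)\ne0$, and then \eqref{eq:product} and
  \eqref{eq:sizeQ} yield
  \[
    n_v\,\theta_\ell\,e\,\varepsilon\log p\le q\log(ce^2).
  \]
  We conclude by letting first $\ell$ and then $e$ tend to infinity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spec}}

Let $\mathfrak a$ be the ideal generated by the $P_a$. Fix $e\ge1$ and
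take $Q\in\mathfrak a^e$ as in Lemma~\ref{lem:aux}. On the subset of
$\Sv$ where $Q(z)\ne0$, and so $R(z,\cdot)\ne0$, consider the
functions
\[
  \varphi_v(z)=\m_v(R(z,\cdot))\quad\text{and}\quad
  \widetilde\varphi_v(z)=\varphi_v(z)-\frac1e\log|Q(z)|_v .
\]
For large $\ell$ we have $Q(\omega_\ell)\ne0$ by
Lemma~\ref{lem:equi}\eqref{it:nonzero}. Then
$R(\omega_\ell,\cdot)\ne0$, and \eqref{eq:product} gives
\begin{equation}\label{eq:two}
  \m(R(\omega_\ell,\cdot))
  =\sum_{v\in\MM}n_v\langle\varphi_v\rangle_{\ell,v}
  =\sum_{v\in\MM}n_v\langle\widetilde\varphi_v\rangle_{\ell,v}.
\end{equation}
We use the first sum for the upper bound and the second for the lower
bound.

The difference $\varphi_v-\log\max_a|P_a|_v$ is bounded, by \ref{M1} in
the Archimedean case, and it vanishes for almost all $v$. Writing $Q$
as a combination of products of $e$ of the $P_a$, with coefficients in
$\KK[z^{\pm1}]$, we also see that
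\[
  |Q|_v\le C_v\max_a|P_a|_v^e\quad\text{on }\Sv,
\]
for constants $C_v$ equal to $1$ for almost all $v$. Consequently
$\varphi_v$ is bounded above and $\widetilde\varphi_v$ is bounded below
for every $v$. Moreover, outside a finite set $\mathfrak S\subset\MM$
that does not depend on $\ell$,
\begin{equation}\label{eq:good}
  \varphi_v\le0\le\widetilde\varphi_v
  \quad\text{and}\quad\m_v(R)=\m_v(Q)=0 .
\end{equation}

We claim that, for each $v\in\mathfrak S$,
\begin{equation}\label{eq:bad}
  \limsup_{\ell\to\infty}\langle\varphi_v\rangle_{\ell,v}\le\m_v(R),
  \qquad
  \liminf_{\ell\to\infty}\langle\widetilde\varphi_v\rangle_{\ell,v}
  \ge\m_v(R)-\frac{\m_v(Q)}{e}.
\end{equation}
Suppose that $v$ is Archimedean. By \ref{M1}, both functions are
continuous outside the closed null set $\{Q=0\}$, and by Fubini's
theorem their integrals are the two right-hand sides. For $T>0$, the
truncations $\max(\varphi_v,-T)$ and $\min(\widetilde\varphi_v,T)$ are
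bounded and almost everywhere continuous, so their means converge to
their integrals by Lemma~\ref{lem:equi}\eqref{it:arch}. Letting
$T\to\infty$ gives \eqref{eq:bad}. Suppose now that $v$ is
non-Archimedean, and apply Lemma~\ref{lem:equi}\eqref{it:nonarch} to
$Q$ and to the nonzero $P_a$. It shows that $\varphi_v$ and
$\widetilde\varphi_v$ are within any given distance of the two
right-hand sides, except on a proportion of $O(\omega_\ell)_v$ that
tends to $0$. Together with the one-sided bounds, this gives
\eqref{eq:bad} again.

By \eqref{eq:sizeQ} we have $\m(Q)\le q\log(ce^2)$. Inserting
\eqref{eq:good} and \eqref{eq:bad} into \eqref{eq:two}, we obtain
\[
  \m(R)-\frac{q\log(ce^2)}{e}
  \le\liminf_{\ell\to\infty}\m(R(\omega_\ell,\cdot))
  \le\limsup_{\ell\to\infty}\m(R(\omega_\ell,\cdot))\le\m(R).
\]
The theorem follows by letting $e\to\infty$. \qed

\section{Main results}

We now assemble the proofs of the two theorems in the introduction, and
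then check the counterexample to \eqref{eq:conj} by hand.

\subsection{Proof of Theorem~\ref{thm:A}}

The following reductions are verified in Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:red}
  It suffices to prove Theorem~\ref{thm:A} under these assumptions:
  \begin{enumerate}[leftmargin=*]
  \item\label{it:red1} the sequence $(\bm\omega_\ell)_\ell$ is strict
    in $\TT^k$;
  \item\label{it:red2} the $f_i$ are irreducible in $\Kbar[M]$, and $X$
    is projective with fan compatible with them;
  \item\label{it:red3} $\oD_i=\oD_{F_i}$ for general polynomials
    $F_0,\dots,F_{n-k}$ as in
    Definition~\ref{def:param}\ref{it:general}.
  \end{enumerate}
\end{proposition}

Let us make these assumptions. By
Lemma~\ref{lem:equi}\eqref{it:nonzero}, for large $\ell$ the point
$\bm\omega_\ell$ lies in the open set of
Proposition~\ref{prop:geom}\eqref{it:generic}, so that
$Z_\TT(\bm\omega_\ell^*\bm f)$ is defined and has closure
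$Z_X(\bm\omega_\ell^*\bm f)$. The only factor of $\bm f$ is $\bm f$
itself. If it is degenerate, then this cycle is zero, and both sides of
the formula vanish.

Suppose that $\bm f$ is not degenerate. Let $u$ be the disjoint union
of the parameters of the $F_i$, regard the twists $t_i^*f_i$ as
parametric polynomials, and put
\[
  R(\bm t,u)=\Res_X(s_{F_0},\dots,s_{F_{n-k}},
  s_{t_1^*f_1},\dots,s_{t_k^*f_k})\in\KK[\bm t^{\pm1},u].
\]
By \eqref{eq:Lambda} and Theorem~\ref{thm:height} we have
$\Lambda(\bm f)=\m(R)$.

Let $\bm t\in\TT(\Kbar)^k$ be a point at which the sections
$s_{t_i^*f_i}$ meet properly. Applying \ref{R1} $k$ times shows that
$R(\bm t,\cdot)$ is a resultant of $Z_X(\bm t^*\bm f)$ evaluated at
$s_{F_0},\dots,s_{F_{n-k}}$. By Theorem~\ref{thm:height}, it is nonzero
and
\[
  \h_{\oD_0,\dots,\oD_{n-k}}(Z_X(\bm t^*\bm f))=\m(R(\bm t,\cdot)).
\]
By Proposition~\ref{prop:geom}\eqref{it:codim}, the set of the $\bm t$
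with $R(\bm t,\cdot)=0$ thus has codimension at least~$2$. So
Theorem~\ref{thm:spec} applies, and gives
\[
  \lim_{\ell\to\infty}
  \h_{\oD_0,\dots,\oD_{n-k}}(Z_\TT(\bm\omega_\ell^*\bm f))
  =\lim_{\ell\to\infty}\m(R(\bm\omega_\ell,\cdot))
  =\m(R)=\Lambda(\bm f),
\]
as required. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

An irreducible Laurent polynomial is not a monomial, so its Newton
polytope has positive dimension. Hence a factor $\bm g=(g_1,g_2)$ is
degenerate exactly when its Newton polytopes are parallel segments.
This means that, up to monomials, $g_1$ and $g_2$ are polynomials in
the same primitive character $\chi^m$, and by irreducibility they have
degree $1$ in it. As explained in Section~\ref{sec:app2}, monomials do
not affect $\Lambda(\bm g)$, and we may enlarge $\KK$ and refine the
fan. So we take $g_1=\chi^m-\alpha$ and $g_2=\chi^m-\beta$ with
$\alpha,\beta\in\KK^\times$, and $X$ projective with compatible fan.

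Let $Y$ be the closure of $Z_\TT(g_1)$. When $k=1$ every sequence is
quasi-strict, and Theorem~\ref{thm:A} for the constant sequence $1$
gives
\[
  \Lambda(\bm g)=\h_{\oD_0,\dots,\oD_{n-2},\oD_{g_2}^{\Ron}}(Y).
\]
By Jensen's formula, or by definition if $v$ is non-Archimedean, the
global section $s_{D_{g_2}}$ has Ronkin norm
$\max(|\chi^m|_v,|\beta|_v)^{-1}$ on $\TT_v^\an$. By continuity, its
norm on $Y_v^\an$ is the constant $\max(|\alpha|_v,|\beta|_v)^{-1}$. In
particular it has no zeros on $Y$. Taking it as the last section in
\ref{H1}, we find
\[
  \Lambda(\bm g)=\deg_{D_0,\dots,D_{n-2}}(Y)
  \sum_{v\in\MM}n_v\log\max(|\alpha|_v,|\beta|_v)
  =\deg_{D_0,\dots,D_{n-2}}(Y)\,\h(\alpha/\beta).
\]
The degree is nonnegative because the $D_i$ are nef. The last assertion
now follows from Theorem~\ref{thm:A} and Kronecker's theorem. \qed

\subsection{The correction term is necessary}

The next computation uses only the definitions.

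\begin{example}\label{ex:counter}
  Take $\KK=\QQ$, $X=\mathbb P^1\times\mathbb P^1$ and
  $\bm f=(x_1-1,x_1-2)$. Let $\oD_0$ be the toric divisor with polytope
  $\{0\}\times[0,1]$ and canonical metrics, so that each of its roof
  functions is the zero function $\vartheta$ on this segment. Twists of
  $f_1$ and $f_2$ by torsion points have no common zero, and so the
  left-hand side of \eqref{eq:conj} is $0$.

  Fix $v$ and put $a=\log|2|_v$. Then $\rho_{f_1,v}(y)=\min(y_1,0)$ and
  $\rho_{f_2,v}(y)=\min(y_1,-a)$. Their duals, on $[0,1]\times\{0\}$,
  are $\gamma_1=0$ and $\gamma_2(\xi,0)=(1-\xi)a$. The mixed integral
  is an alternating sum of integrals of sup-convolutions, and only
  three of these have a domain of positive area:
  \begin{align*}
    \MI_{\ZZ^2}(\vartheta,\gamma_1,\gamma_2)
    &=\int\vartheta\boxplus\gamma_1\boxplus\gamma_2
      -\int\vartheta\boxplus\gamma_1-\int\vartheta\boxplus\gamma_2\\
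    &=\Big(\frac a2+\max(a,0)\Big)-0-\frac a2=\max(a,0).
  \end{align*}
  Summing over the places gives $\Lambda(\bm f)=\log2$, in agreement
  with Theorem~\ref{thm:B}.
\end{example}

\appendix

\section{Proof of the reductions}\label{sec:app}

We establish the three items of Proposition~\ref{prop:red} in turn.

\subsection{The sequence of torsion points}

Enumerate the tuples $(m_1,\dots,m_k)\in M^k$ with nonzero sum. As
torsion points are Zariski dense, for each $\ell$ there is a torsion
point $\zeta_\ell\in\TT(\Kbar)$ with
$\prod_i\chi^{m_i}(\zeta_\ell\,\omega_{\ell,i})\ne1$ for the first
$\ell$ of these tuples. For a nonzero tuple with zero sum, this product
does not depend on $\zeta_\ell$, and by quasi-strictness it differs
from $1$ for large $\ell$. Hence the sequence
$(\zeta_\ell\,\bm\omega_\ell)_\ell$ is strict.

Passing to this sequence translates all the hypersurfaces by
$\zeta_\ell^{-1}$. This translation preserves every map $\val_v$, and
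so every toric metric. By the projection formula the heights are
unchanged, and we can assume \eqref{it:red1}.

\subsection{The toric variety and the Laurent polynomials}
\label{sec:app2}

Enlarge $\KK$ so that it contains the coefficients of all the
$f_{i,j}$. Refine the fan so that it is compatible with them and
projective \cite[Theorem~6.1.18]{CLS}, and pull back the $\oD_i$. This
preserves the functions $\psi_v$, and so the roof functions. By the
projection formula, it also preserves the degrees and heights of cycles
of $\TT$. Now Proposition~\ref{prop:geom}\eqref{it:generic} and
Lemma~\ref{lem:equi}\eqref{it:nonzero} show that, for large $\ell$, the
cycles attached to $\bm f$ and to its factors $\bm g$ are defined. By
multilinearity,
\[
  Z_\TT(\bm\omega_\ell^*\bm f)=\sum_{\bm g}Z_\TT(\bm\omega_\ell^*\bm g).
\]

On the other hand, the Ronkin function of a product is the sum of the
Ronkin functions of the terms. By \eqref{eq:Lambda}, $\Lambda$
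therefore turns products into sums in each entry. It vanishes when an
entry is a monomial $g$, by \ref{H1}, since $s_g$ then has Ronkin norm
identically $1$ at every place. Thus
$\Lambda(\bm f)=\sum_{\bm g}\Lambda(\bm g)$, the sum being over all the
factors. Theorem~\ref{thm:A} for $\bm f$ follows by adding the
statements for its factors, and we can assume \eqref{it:red2}.

\subsection{The metrics}

Let $\oD$ be one of the $\oD_i$, with polytope $\Delta$, functions
$\psi_v$ and roof functions $\vartheta_v$. For $e\ge1$ let $F^{(e)}$ be
the general polynomial for $eD$, with radii chosen so that
\[
  |\log r_v(u_m)-e\,\vartheta_v(m/e)|\le1
  \quad\text{for all }m\in e\Delta\cap M,
\]
and equal to $1$ whenever $\vartheta_v=0$. At the non-Archimedean
places with $\vartheta_v=0$ we have
$\psi_{F^{(e)},v}=e\Psi_D=e\psi_v$. We claim that
$e^{-1}\psi_{F^{(e)},v}$ tends uniformly to $\psi_v$ at each of the
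finitely many other places.

A linear form $G$ with $j$ terms satisfies
$0\le\m_v(G)-\log\|G\|_v\le\log j$, by Jensen's formula and the
triangle inequality. Hence $e^{-1}\psi_{F^{(e)},v}$ differs from
\[
  \phi_e(y)=\min_{\xi\in\Delta\cap e^{-1}M}
  \big(\langle\xi,y\rangle-\vartheta_v(\xi)\big)
\]
by at most $(1+\log\#(e\Delta\cap M))/e$, which tends to $0$. We have
$\phi_e\ge\psi_v$ by \eqref{eq:dual}. Conversely, write a given
$x\in\Delta$ as the expectation of a random vertex of $\Delta$, and let
$\xi$ be the average of $e$ independent copies of this vertex. Then
$\xi$ lies in $\Delta\cap e^{-1}M$, has expectation $x$, and has
variance $O(1/e)$ uniformly in $x$. Since $\vartheta_v$ is uniformly
continuous,
\[
  \phi_e(y)\le\mathbb E\big[\langle\xi,y\rangle-\vartheta_v(\xi)\big]
  \le\langle x,y\rangle-\vartheta_v(x)+\varepsilon_e,
\]
where $\varepsilon_e\to0$ is independent of $x$ and $y$. Minimizing
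over $x$ gives $\phi_e\le\psi_v+\varepsilon_e$, which proves the claim.

Do this for each $\oD_i$, obtaining general polynomials $F_i^{(e)}$.
Comparing $\oD_{F_i^{(e)}}$ with $e\oD_i$ through \ref{H3}, one index
at a time, we get
\[
  \lim_{e\to\infty}\frac{1}{e^{n-k+1}}\,
  \h_{\oD_{F_0^{(e)}},\dots,\oD_{F_{n-k}^{(e)}}}
  (Z_X(\bm\omega_\ell^*\bm f))
  =\h_{\oD_0,\dots,\oD_{n-k}}(Z_X(\bm\omega_\ell^*\bm f))
\]
for all large $\ell$. The convergence is uniform in $\ell$, because the
degrees of $Z_X(\bm\omega_\ell^*\bm f)$ are intersection numbers of the
$D_i$ and the $D_{f_j}$ on $X$. By \eqref{eq:Lambda}, the same
approximation holds for $\Lambda(\bm f)$. So Theorem~\ref{thm:A} for
the divisors $\oD_{F_i^{(e)}}$, for all $e$, implies it for the
$\oD_i$. We can therefore assume \eqref{it:red3}, and
Proposition~\ref{prop:red} is proved. \qed

\end{document}
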